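# Analytic Study of the Double Scaling Limit in the Two-Dimensional Eguchi–Kawai Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the untwisted two-dimensional Eguchi–Kawai model with the Wilson action has a large $N$ limit at fixed $g=\beta/N$, as Nakajima and Nishimura conjectured from Monte Carlo data. For every $g>0$, Wilson loops of fixed physical size converge, at a power rate, to a deterministic scaling function. For rectangles this function depends only on the area. It is non-constant for every $g$, and it differs from the planar area law at least for $g\ge5/2$. We also obtain the correlators of straight winding loops in closed form. The renormalization exponent of their two-point function is $1$, rather than the fitted value $0.65$.

*keywords:* large $N$ gauge theory; reduced model; double scaling limit; Wilson loop

## 1 Introduction

A matrix model can define a string theory beyond perturbation theory only if it has a large $N$ limit that retains more than the planar diagrams. For the one-matrix model this is the double scaling limit [1]. The IIB matrix model [2] raised the same question for reduced gauge theories, the simplest of which is the two-dimensional Eguchi–Kawai (EK) model [3].

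Nakajima and Nishimura [4] simulated this model up to $N=128$. They observed that Wilson loops of fixed physical size appear to converge at fixed $\beta/N$, to a limit different from the planar area law [5]. They also proposed that multi-point functions converge once each loop is multiplied by $\beta^{-0.65/2}$.

Later simulations studied the twisted model, whose double scaling limit is a noncommutative gauge theory [6]. With the heat kernel action, the untwisted model is Yang–Mills theory on a torus of area $O(1/N)$. Griguolo, Seminara and Szabo [7] analyzed its partition function in this regime. The eigenvalues of one link are then free fermions at finite temperature [8], as in the matrix model of Moshe, Neuberger and Shapiro [9]. For Wilson loops, Dahlqvist and Lemoine [10] proved convergence to the planar master field when the torus and the loop are fixed, and Lévy [11] gave an exact formula at finite $N$. The loops of Ref. [4] run $O(\sqrt N)$ times around a shrinking torus in both directions. To our knowledge, their convergence has not been derived for either action.

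In this paper we prove it, for the Wilson action and every value of $\beta/N$. We show that a loop of size $\sqrt N$ sees only a small part of the eigenvalue circle of the first link. Its value is therefore insensitive to a refinement of the lattice in that direction. Exchanging the links gives the same conclusion in the other direction, and the two statements together force convergence.

Section 2 defines the model and states the results. Section 3 compares the Wilson and heat kernel actions. Section 4 bounds the finite $N$ effects. Section 5 constructs the limit and computes the winding correlators. Section 6 contains the conclusions and the questions left open.

## 2 The model

The EK model consists of two unitary matrices with the action
$$
S_{EK}=-N\beta\,\mathrm{tr}(W+W^\dagger),\qquad W=UVU^\dagger V^\dagger .
\tag{2.1}
$$
We use $U(N)$. Observables of total winding number zero have the same distribution for $SU(N)$, since overall phases cancel. Throughout,
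$$
\beta=gN,\qquad a^2=-\log\Big(1-\frac1{4\beta}\Big)=\frac1{4gN}+O(N^{-2}).
\tag{2.2}
$$
With this lattice spacing, the planar value of a rectangular loop of area $S$ is $e^{-S}$.

A closed lattice polygon is given by integer vectors $\mathbf I,\mathbf J\in\mathbb Z^m$, each with zero sum. Its Wilson loop is
$$
w(\mathbf I,\mathbf J)=\frac1N\mathrm{tr}\big(U^{I_1}V^{J_1}\cdots U^{I_m}V^{J_m}\big).
$$
Self-intersections are allowed. We write $w(I\times J)$ for a rectangle. The constants $C,c>0$ may depend on $g$, $m$ and a fixed size bound $\Lambda$.

**Result A (non-winding sector).** *There is an absolute constant $\epsilon>0$ and, for each $g>0$, a continuous function $\mathcal W_g(\mathbf l,\mathbf l')$ of real closed polygons such that*
$$
\big\langle|w(\mathbf I,\mathbf J)-\mathcal W_g(a\mathbf I,a\mathbf J)|\big\rangle\le CN^{-\epsilon}
\qquad\text{if } a|I_k|,\ a|J_k|\le\Lambda .
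\tag{2.3}
$$
*It satisfies $\mathcal W_g(s\mathbf l,\mathbf l'/s)=\mathcal W_g(\mathbf l,\mathbf l')$ for $s>0$. On rectangles it is a function $F_g$ of the area, with $F_g(0)=1$. For any aspect ratio,*
$$
\big\langle|w(I\times J)-F_g(a^2IJ)|\big\rangle\le C\min(I,J)^{-\epsilon}
\qquad\text{if } a^2IJ\le\Lambda .
\tag{2.4}
$$

For the winding sector, define
$$
n(u)=\frac1{1+z^{-1}e^{u^2/4g}},\qquad
\sigma_\ell=\int(z\partial_z)^{\ell-1}n(u)\,du=\frac{\mathrm{Li}_{3/2-\ell}(-z)}{\mathrm{Li}_{1/2}(-z)},
\tag{2.5}
$$
where $z>0$ is fixed by $\int n(u)\,du=1$. In particular $\sigma_2=\int n(1-n)\,du$ lies strictly between $0$ and $1$.

**Result B (winding sector).** *If $L\ne0$ and $L/N\to v$, then $G_2(L)=\langle|\mathrm{tr}\,U^L|^2\rangle$ satisfies*
$$
\frac1NG_2(L)\to\int n(u)\big(1-n(u+v)\big)\,du .
\tag{2.6}
$$
*If $L_1,\dots,L_\ell=o(N)$, with $\ell\ge2$, have zero sum and no proper subset of zero sum, then*
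$$
\frac1N\big\langle\mathrm{tr}\,U^{L_1}\cdots\mathrm{tr}\,U^{L_\ell}\big\rangle\to\sigma_\ell .
\tag{2.7}
$$

**Result C (the scaling function).** *For every $g>0$ we have $\liminf_{S\to\infty}F_g(S)\le\sigma_2<1$. For $g\ge5/2$, the function $F_g$ is not $e^{-S}$.*

Our main tool is an auxiliary model. Let $f(W)\propto e^{-S_{EK}}$ be the normalized one-plaquette density on $U(N)$. Let $K_t$ be the heat kernel,
$$
K_t=\sum_\lambda d_\lambda\chi_\lambda\,e^{-t|\lambda|^2/2-t\lambda\cdot\delta},\qquad
\delta_k=\frac{N+1}2-k,\qquad t=\frac1{2gN^2}.
$$
We denote by $\langle\cdot\rangle_H$ the average over $U,V$ with weight $K_t(W)$. Both models are symmetric under $U\leftrightarrow V$. In an eigenbasis of $U$, both are invariant under $V\to VD$ for diagonal unitary $D$.

The auxiliary model has a representation by paths. The eigenangles of Brownian motion on $U(N)$ are Brownian motions on the circle conditioned never to meet [12]. Given these, the eigenvectors diffuse in the $(i,j)$ plane at the rate $|e^{i\theta_i}-e^{i\theta_j}|^{-2}$.

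Conditioning on the final spectrum is a Doob transform by a class function, so it leaves this eigenvector diffusion unchanged. Start from Haar measure and require the spectrum at time $t$ to equal the initial one. The endpoints are then $U$ and $VUV^\dagger$, with weight $K_t(W)$.

Put $x_i=N\theta_i/2\pi$ and rescale time to $\tau\in[0,1]$. The $x_i$ become nonintersecting Brownian paths with variance $\rho^2=1/(8\pi^2g)$ per unit time, on a circle of length $N$. They satisfy $x_i(1)=x_{i+k}(0)$ for some $k\in\mathbb Z$, where $x_{i+N}=x_i+N$.

The center of mass gives the sector $k$ a factor $e^{-2\pi^2k^2/Nt}$. The relative coordinates give the trace of a positive semigroup times a unitary relabeling, which is largest for $k=0$. Hence $k\ne0$ has probability at most $e^{-cN}$, and we discard it. Then
$$
U=\mathrm{diag}\big(e^{2\pi ix_j(0)/N}\big),\qquad V=\Omega(1)D,\qquad
d\Omega=\Omega\big(dM-\tfrac12\Gamma\,d\tau\big),\quad\Omega(0)=1 .
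\tag{2.8}
$$
Here $D$ has independent uniform phases, and $M$ is anti-Hermitian with zero diagonal. In terms of independent standard complex Brownian motions $B_{ij}$, $i<j$,
$$
dM_{ij}=\sqrt{\kappa_{ij}}\,dB_{ij},\qquad
\kappa_{ij}=\frac{\rho^2}{\big[\frac N\pi\sin\frac{\pi(x_i-x_j)}N\big]^2},\qquad
\Gamma=\mathrm{diag}\Big(\sum_{j\ne i}\kappa_{ij}\Big).
\tag{2.9}
$$
Below, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the operator, Hilbert–Schmidt and trace norms.

## 3 Comparison of the two actions

Let $\mu$ stand for $f$ or $K_t$. Let $P$ be a class function that is polynomial in $W$ and $W^{-1}$. Since $\int\chi_\lambda(W)\,dU\,dV=1/d_\lambda$,
$$
\int(\mu P)(W)\,dU\,dV=\sum_\lambda\hat\mu_P(\lambda),\qquad
\hat\mu_P(\lambda)=\int\mu\,P\,m_\lambda\,dW .
$$
Here $m_\lambda$ is the diagonal matrix element of the highest weight vector, whose average under conjugation is $\chi_\lambda/d_\lambda$.

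For $P=1$ the coefficients $\hat\mu(\lambda)$ are nonnegative and $\hat\mu(0)=1$. Thus $Z_\mu=\sum\hat\mu(\lambda)\ge1$, and $p_\mu=\hat\mu/Z_\mu$ is a probability distribution. We shall prove
$$
\langle G\rangle\le C\langle G^2\rangle_H^{1/2}+e^{-N}\sup G,\qquad
p_f(\mathcal A)\le C\,p_{K_t}(\mathcal A)+e^{-N},
\tag{3.1}
$$
for every function $G(U,V)\ge0$ and every set $\mathcal A$ of highest weights.

**One plaquette.** Put $\nu=\sqrt N\,\|W-1\|$. Under the measure $\mu(W)dW$,
$$
\mathrm{Prob}(\nu>u)\le e^{CN-cu^2N}.
\tag{3.2}
$$
For $K_t$ this holds even for the supremum $\nu^*$ along the Brownian path. Indeed, each matrix element of $W_\tau-1$ is a martingale of quadratic variation at most $t$, plus a drift of size at most $Nt/2$. A union bound over a net of $C^N$ pairs of unit vectors gives (3.2).

For $f$, put $\zeta=1-\mathrm{Re}\,W_{11}=\frac12|(W-1)e_1|^2$. Relative to the uniform measure, the first column has density proportional to $e^{-2N\beta\zeta}b(|W_{11}|)$. Here $b(s)$ is the $U(N-1)$ integral with an external field of singular values $(s,1,\dots,1)$.

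The function $b$ is even and convex, and $|(\log b)'|\le2N\beta$. So the density, up to normalization, lies between $e^{-4N\beta\zeta}$ and $e^{-2N\beta\zeta}$. Volume doubling on the sphere gives $\mathbb E\,e^{N\beta\zeta}\le C^N$, and a net argument again gives (3.2).

Next we compare the densities. The image formula for the heat kernel [14] reads
$$
K_t(e^{i\alpha})\propto\sum_{k\in\mathbb Z^N}\frac{e^{-|\alpha+2\pi k|^2/2t}}{j(\alpha+2\pi k)},\qquad
j(\alpha)=\prod_{i<l}\frac{\sin(\alpha_{il}/2)}{\alpha_{il}/2},
$$
where $\alpha_{il}=\alpha_i-\alpha_l$. Relative to the term $k=0$, the other terms sum to
$$
\sum_{k\ne0}\pm\,e^{-(2\pi k\cdot\alpha+2\pi^2|k|^2)/t}\prod_{i<l}\Big(1+\frac{2\pi k_{il}}{\alpha_{il}}\Big).
$$
This function is symmetric and has at most simple poles at $\alpha_i=\alpha_l$, so it is entire.

For $|\alpha_i|\le\frac12$, restrict it to the complex line $\alpha+s(1,\dots,N)/N$. There is a circle with $|s|\in[\frac14,\frac12]$ on which all denominators exceed $cN^{-3}$ in modulus. On that circle the $k$-th term is at most $\exp[(CN\log N-cN^2)|k|^2]$. By the maximum principle, the sum is $O(e^{-cN^2})$.

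Expanding $\cos\alpha_i$ and $\log j$ now gives, on $\{\nu\le K\}$ for any fixed $K$,
$$
\log(f/K_t)=Y+\text{const}+O(1),
\tag{3.3}
$$
$$
Y=\frac{N\beta}{12}\mathrm{tr}X^2-\frac N{24}\mathrm{tr}X-\frac1{96}\big(\mathrm{tr}\,W-\mathrm{tr}\,W^{-1}\big)^2,\qquad X=2-W-W^{-1}.
$$
We have $|Y|\le CN(\nu+1)^4$. On $\{\nu\le K\}$, also for complex $W$, the gradient and Hessian of $Y$ are $O(N)$ with respect to $\|\cdot\|_2$.

Under $K_t$, an $L$-Lipschitz function deviates from its median by $u$ with probability at most $2e^{-cu^2/tL^2}$, because the Ricci curvature is nonnegative [15]. Let $Y_0$ be the median of $Y$ under $K_t$. Applying this bound to a Lipschitz extension of $Y$ from $\{\nu\le K\}$ gives
$$
\int_{\nu\le K}K_t\,e^{s|Y-Y_0|}\,dW\le C
\tag{3.4}
$$
for fixed $s$ and $K$. By normalization, the constant in (3.3) is $-Y_0+O(1)$.

**A shift inequality.** For every real diagonal matrix $y$,
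$$
|\hat\mu_P(\lambda)|\le\exp\Big[-\lambda\cdot y+\frac1t\sum_k(\cosh y_k-1)\Big]\int\mu(W)\,|P(We^{-y})|\,|m_\lambda(W)|\,dW .
\tag{3.5}
$$
To prove this, shift $W\to We^{-y}$ and use $m_\lambda(We^{-y})=e^{-\lambda\cdot y}m_\lambda(W)$. For $f$, the shift is allowed by holomorphy, and the exponential factor follows from $\mathrm{Re}\,W_{kk}\le1$.

For $K_t$, apply the Cameron–Martin formula to the path $W_\tau e^{iy\tau/t}$ and continue $y\to iy$. This gives
$$
\mathbb E\,F(W_t)=\mathbb E\big[F(W_te^{-y})\,e^{|y|^2/2t-i\,\mathrm{tr}(yB_t)/t}\big]
$$
for polynomial $F$, where $B$ is the Hermitian driving noise. Taking absolute values yields (3.5).

First choose $y_k=\mathrm{sgn}(\lambda_k)\min(t|\lambda_k|,N^{-1/2})$. The exponential in (3.5) is then at most $e^{-\sum_k\psi(\lambda_k)}$, where $\psi(l)=\frac13\min(tl^2,|l|N^{-1/2})$. Since the $\lambda_k$ are ordered,
$$
\sum_\lambda e^{-\frac12\sum_k\psi(\lambda_k)}\le2^N\prod_{l\in\mathbb Z}\big(1-\tfrac12e^{-\psi(l)/2}\big)^{-1}\le e^{CN}.
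$$
Moreover $\sum_k\psi(\lambda_k)\ge\psi(|\lambda|)$, because $\psi$ is concave in $l^2$. Therefore
$$
\sum_{|\lambda|^2\ge K_1N^3}|\hat\mu_P(\lambda)|\le e^{CN-c\sqrt{K_1}N}\sup_{\|y\|\le N^{-1/2}}\int\mu\,|P(We^{-y})|\,dW
\tag{3.6}
$$
for $K_1\ge1$, and also for $K_1=0$.

Take $K_1=0$ and $P=\mathrm{tr}(NX)^N$, which is at least $\nu^{2N}$ on $U(N)$. By (3.2), both EK models satisfy $\langle\nu^{2N}\rangle\le C^N$. So there is a constant $K_0$ for which $\nu>K_0$ has probability at most $e^{-N}$ in both.

**Fluctuations of $Y$ in the reduced model.** Take
$$
P_\pm=\big(1\pm4(Y-Y_0)/N_1\big)^{N_1},
$$
where $N_1$ is a large even multiple of $N$. These functions are nonnegative on $U(N)$, and $P_++P_-\ge e^{2|Y-Y_0|}$ on $\{\nu\le K_0\}$. At the shifted points, $|P_\pm|\le[C(\nu+1)^4]^{N_1}$. By (3.2) and (3.6), we can fix $K_1$ so that the weights with $|\lambda|^2\ge K_1N^3$ contribute at most $e^{-N}$, for both $P=P_\pm$ and $P=1$.

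For the remaining weights, choose $y=t\lambda$ in (3.5). Then $|y|=O(N^{-1/2})$, and the exponential is at most $Ce^{-t|\lambda|^2/2}$. We claim that
$$
\int K_t\,|P_\pm(We^{-y})|\,|m_\lambda|\,dW\le Ce^{-t\lambda\cdot\delta}.
\tag{3.7}
$$
Since $t\lambda\cdot\delta=O(N)$, the paths with $\nu^*>K$ contribute less than $e^{-t\lambda\cdot\delta}$ once $K$ is large.

On the other paths, $Y(We^{-y})-Y(W)$ consists of a purely imaginary linear term of size $O(\sqrt N)$ and a remainder $O(1)$. The inequality $|1+s/N_1|^{N_1}\le e^{\mathrm{Re}\,s+|s|^2/2N_1}$ then gives $|P_\pm(We^{-y})|\le Ce^{C|Y-Y_0|}$.

It remains to control $m_\lambda$. We have $m_{k\lambda}=m_\lambda^k$ and $\Delta m_\lambda=-(|\lambda|^2+2\lambda\cdot\delta)m_\lambda$. Comparing powers of $k$ shows that $\Delta\log m_\lambda=-2\lambda\cdot\delta$. Hence $\log|m_\lambda(W_\tau)|+\tau\lambda\cdot\delta$ is a martingale until $\nu$ reaches $K$.

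Write $m_\lambda=\prod_k\pi_k^{\lambda_k}$, where $\pi_k$ is the ratio of the $k$-th and $(k-1)$-th principal minors. The Schur complement formula shows that the martingale part of $d\log\pi_k$ is $i(e_k+\alpha_k)^TdB\,(e_k+\alpha'_k)$, with $|\alpha_k|,|\alpha'_k|\le CN^{-1/2}$. The leading term $i\,\mathrm{tr}(\lambda\,dB)$ of $d\log m_\lambda$ is imaginary. The coefficient of the rest has Hilbert–Schmidt norm at most
$$
CN^{-1/2}|\lambda|+CN^{-1}\sum_k|\lambda_k|\le CN^{-1/2}|\lambda|.
$$
The real martingale therefore has quadratic variation at most $Ct|\lambda|^2/N\le C$, and its exponential moments are bounded. The Cauchy–Schwarz inequality and (3.4) now give (3.7).

Summing over $\lambda$, we obtain
$$
\big\langle e^{2|Y-Y_0|}\,1_{\nu\le K_0}\big\rangle_H\le C .
\tag{3.8}
$$
By (3.3) and (3.8), $Z_f\ge cZ_{K_t}$. On $\{\nu\le K_0\}$, the density of the EK measure relative to the auxiliary measure is thus at most $Ce^{Y-Y_0}$. This proves the first inequality in (3.1).

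For $|\lambda|^2<K_1N^3$, the bounds (3.2) and (3.3) and the argument for (3.7) give $\int f|m_\lambda|\,dW\le Ce^{-t\lambda\cdot\delta}$. By (3.5), $\hat f(\lambda)\le C\hat K_t(\lambda)$. This proves the second inequality.

## 4 Locality and the finite $N$ effects

In this section we construct functions $\Phi_R(\mathbf q,\mathbf J)$ that do not depend on $N$. They are Lipschitz in $\mathbf q$, on $\sum q_k=0$, with constant $CR$. We show that, with $\eta=1/100$,
$$
\big\langle|w(\mathbf I,\mathbf J)-\Phi_R(2\pi\mathbf I/N,\mathbf J)|\big\rangle_H\le CN^{-\eta}
\tag{4.1}
$$
whenever $|J_k|\le\Lambda\sqrt N$ and the integer $R$ satisfies $N^{47/48}\le R\le4N^{47/48}$. There is no restriction on the size of $\mathbf I$. We write $A\prec B$ for $A\le C(\log N)^CB$.

**The gas of paths.** Write $x_i(\tau)=x_i(0)+\omega_i(\tau)$ and set
$$
s_i=\max_\tau(\omega_i-\omega_{i+1}),\qquad\gamma_i=x_{i+1}(0)-x_i(0)-s_i .
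$$
Thus $\gamma_i$ is the smallest gap between two neighboring paths. The $\omega_i$ carry independent Brownian bridge measures and the $\gamma_i>0$ carry Lebesgue measure, subject only to $\sum_i(s_i+\gamma_i)=N$.

For $p>0$, the kernel $T(\omega,\omega')=e^{-p\max(\omega-\omega')}$ is bounded and strictly positive. By Jentzsch's theorem [16] it has a simple dominant eigenvalue $\vartheta(p)$, which is analytic in $p$. Its right and left eigenfunctions $\varphi,\tilde\varphi$ lie between $ce^{-p\|\omega\|_\infty}$ and $C$. They define a stationary Markov chain $(\omega_i)_{i\in\mathbb Z}$ that mixes exponentially in total variation. We supplement it with independent exponential gaps $\gamma_i$ of mean $1/p$.

The mean spacing is $1/p-(\log\vartheta)'(p)$, which diverges as $p\to0$. It tends to zero as $p\to\infty$, because $\log\vartheta$ is convex and, since small bridges have positive probability, is $o(p)$. We fix $p$ so that the mean spacing is $1$.

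Relative to this chain, the true density of $(\omega_1,\dots,\omega_N,\gamma_1,\dots,\gamma_{N-1})$ is proportional to
$$
\frac{T(\omega_N,\omega_1)\,e^{-p\gamma_N}\,1_{\gamma_N>0}}{\tilde\varphi(\omega_1)\varphi(\omega_N)},
$$
with $\gamma_N$ fixed by the constraint. This expression is bounded in $L^2$.

Its mean is at least $cN^{-1/2}$. Indeed, with probability at least $\frac12$, the bridges $\omega_1,\omega_N$ are bounded by a constant and $\sum s_i$ is within $C\sqrt N$ of its mean. The Gamma-distributed sum of the gaps then gives $0<\gamma_N<1$ with probability at least $cN^{-1/2}$. Hence, for any event,
$$
\mathrm{Prob}_H\le C\sqrt N\;\mathrm{Prob}_{\rm chain}^{1/2}.
\tag{4.2}
$$

Call a gap *wide* if $\gamma_i\ge1$. By (4.2) and cyclic symmetry, the following hold outside an event of probability $e^{-c\log^2N}$:

- all $\|\omega_i\|_\infty\le\log N$ and all $\gamma_i\le\log^2N$;
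- any $\lceil\log^2N\rceil$ consecutive gaps include a wide one.

We work on this event, and $\mathbb E$ below includes its indicator.

Let $d(i,j)$ be the smaller of the numbers of wide gaps on the two arcs from $i$ to $j$. The distance between $x_i$ and $x_j$ on the circle is at least $d(i,j)$ at all times, and it is $\prec1+d(i,j)$. For fixed $i$, each value of $d(i,j)$ is taken $\prec1$ times. Consequently
$$
\kappa_{ij}\le C\,d(i,j)^{-2}\quad\text{if }d(i,j)\ge1,\qquad\sum_j\kappa_{ij}\,d(i,j)\prec1 .
\tag{4.3}
$$

Given the paths, let $\pi_{ik}(\tau)$ be the mean of $|\Omega_{ik}(\tau)|^2$. By Itô's formula,
$$
\partial_\tau\pi_{ik}=\sum_l\kappa_{kl}(\pi_{il}-\pi_{ik}).
$$
This is the one-particle case of the eigenvector moment flow [13]. If $|\phi_i-\phi_j|\le d(i,j)$, the maximum principle and (4.3) give
$$
\Big|\sum_i\phi_i\,\pi_{ik}(\tau)-\phi_k\Big|\prec1 .
\tag{4.4}
$$

**Cutting the flow.** For $0\le k<\lfloor N/R\rfloor$, cut the circle at the first wide gap with index at least $kR$. This divides the indices into blocks of size $O(R)$. Let $\Pi_{\mathcal B}$ project on the block $\mathcal B$, and put $\mathcal EA=\sum_{\mathcal B}\Pi_{\mathcal B}A\Pi_{\mathcal B}$.

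Define $\Omega'$ by (2.8), with the same noise but with $\kappa_{ij}=0$ between different blocks. Put $V'=\Omega'(1)D$ and $Q=\Omega\Omega'^\dagger$, so that $V=Q(1)V'$. Itô's formula gives
$$
dQ=\Omega\big(dM^{\rm cut}-\tfrac12\Gamma^{\rm cut}d\tau\big)\Omega'^\dagger,
\tag{4.5}
$$
where the superscript denotes the terms that were removed. We claim that, at $\tau=1$,
$$
\mathbb E\|Q-1\|_2^2\prec N/R,\qquad\mathbb E\|\mathcal E(Q-1)\|_1\prec N/R .
\tag{4.6}
$$

Fix a block and let $\phi_i=d(i,\mathcal B^c)$. For $l\in\mathcal B$ we have $\sum_{k\notin\mathcal B}\kappa_{kl}\prec1/\phi_l$. Also $\sum_{l\in\mathcal B}1/\phi_l\prec1$. Hence $\mathrm{tr}\,\Gamma^{\rm cut}\prec N/R$.

Since $\|Q-1\|_2^2=-2\,\mathrm{Re}\,\mathrm{tr}(Q-1)$, this gives the first bound in (4.6). It also controls the drift term in the second.

The martingale part of $\Pi_{\mathcal B}Q\Pi_{\mathcal B}$ is
$$
A=\int\Pi_{\mathcal B}\,\Omega\,dM^{\rm cut}\,\Pi_{\mathcal B}\,\Omega'^\dagger .
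$$
Only entries $dM_{kl}$ with $k\notin\mathcal B$ and $l\in\mathcal B$ occur, and $\phi_k=0$ for such $k$. By the Itô isometry and (4.4),
$$
\mathbb E\|\phi^{1/2}A\|_2^2=\mathbb E\int_0^1\sum_{k\notin\mathcal B,\ l\in\mathcal B}\kappa_{kl}\sum_i\phi_i\pi_{ik}\,d\tau\prec1 .
$$
Thus $\mathbb E\|A\|_1\le\mathbb E\big[\|\phi^{-1/2}\Pi_{\mathcal B}\|_2\|\phi^{1/2}A\|_2\big]\prec1$. Summing over the blocks proves (4.6).

**Powers of $V$.** The first bound in (4.6) alone would control only powers much smaller than $\sqrt R$, which is not enough. We gain from the fact that $V^k$ is nearly block diagonal.

For $k\ge1$, the symmetry $U\leftrightarrow V$ and (4.4), applied to $\phi=d(\cdot,j)$, give
$$
\big\langle\|UV^k-V^kU\|_2^2\big\rangle_H
=\Big\langle\sum_{i,j}|V_{ij}|^2\,|U_{ii}^k-U_{jj}^k|^2\Big\rangle_H\prec k .
$$
Here we used $|U_{ii}^k-U_{jj}^k|^2\prec k(1+d(i,j))/N$.

The number of indices within $d$-distance $r$ of another block is $\prec Nr/R$. For any other index $i$, and any $j$ outside its block, $|U_{ii}-U_{jj}|\ge4r/N$. With $r=N^{5/6}$ and $k\le\Lambda\sqrt N$, it follows that
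$$
\mathbb E\|(1-\mathcal E)V^k\|_2^2\prec\frac{Nr}R+\frac{kN^2}{r^2}\prec N^{1-7/48}.
\tag{4.7}
$$

For $0<J\le\Lambda\sqrt N$ we have the identity
$$
\|V^J-V'^J\|_2^2=-2\,\mathrm{Re}\sum_{k=0}^{J-1}\mathrm{tr}\big[(Q-1)V'^{-k}V^k\big].
$$
Since $V'$ is block diagonal, each trace is bounded by
$$
\|\mathcal E(Q-1)\|_1+\|Q-1\|_2\,\|(1-\mathcal E)V^k\|_2 .
$$
Inserting (4.6) and (4.7), we find
$$
\frac1N\,\mathbb E\|V^J-V'^J\|_2^2\prec\sqrt N\Big(\frac1R+\frac{N^{-7/96}}{\sqrt R}\Big)\prec N^{-1/16}.
\tag{4.8}
$$

Finally, define $V''$ by replacing $\kappa_{ij}$ with $\rho^2/(x_i-x_j)^2$ inside each block. This changes $\sqrt{\kappa_{ij}}$ by $\prec R/N^2$. The computation (4.5), with $dM^{\rm cut}$ replaced by the difference of the two noises, gives $N^{-1}\mathbb E\|V'-V''\|_2^2\prec R^3/N^4$. Therefore
$$
\frac1N\,\mathbb E\|V'^J-V''^J\|_2^2\prec\frac{J^2R^3}{N^4}\prec N^{-1/16}.
\tag{4.9}
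$$
Negative powers obey the same bounds. Replacing $V$ by $V''$ thus changes $w(\mathbf I,\mathbf J)$ by $\prec N^{-1/32}$ in mean.

**Averaging over the blocks.** After this replacement, $Nw=\sum_k\xi_k$, where $\xi_k$ is the trace over the $k$-th block of
$$
e^{iq_1x(0)}V''^{J_1}\cdots e^{iq_mx(0)}V''^{J_m},\qquad\mathbf q=2\pi\mathbf I/N .
$$
Because $\sum q_j=0$, only relative positions within the block enter. The definition of $\xi_k$ therefore makes no reference to $N$, and it applies to the stationary chain. There we set $\xi_k=0$ if either cut is not found within $R$ steps, and we define
$$
\Phi_R=\frac1R\,\mathbb E_{\rm chain}\,\xi_k .
$$
We have $|\xi_k|\le2R$, and $\xi_k$ involves only the indices from $kR$ to $(k+2)R+1$. These span a mean length $O(R)$, which gives the Lipschitz constant $CR$.

Split the blocks into four classes modulo $4$. By exponential mixing and Berbee's coupling [17], each class agrees with an independent family outside an event of probability $CNe^{-cR}$. By Hoeffding's inequality, the average of $\xi_k/R$ is within $(R/N)^{1/2}\log N$ of $\Phi_R$, except with probability $Ce^{-c\log^2N}$.

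By (4.2), the same holds on the circle after we omit the last three blocks, at a cost $O(R/N)$. Since $(R/N)^{1/2}\le2N^{-1/96}$, this proves (4.1).

## 5 Existence of the double scaling limit

**The non-winding sector.** Let $(\mathbf l,\mathbf l')$ be a real closed polygon with sides at most $\Lambda$. For $A,B\ge1$, let $\Psi(A,B)$ denote $\langle w(\mathbf I,\mathbf J)\rangle_H$, computed with
$$
N=\lceil AB/4g\rceil,\qquad|I_k-Al_k|\le2,\qquad|J_k-Bl'_k|\le2 .
$$
Such a closed lattice polygon is obtained by rounding the partial sums.

The essential observation is that
$$
\frac{2\pi\mathbf I}N=\frac{8\pi g}B\,\mathbf l+O(N^{-1}),
$$
which does not depend on $A$ to this accuracy. Apply (4.1) twice, with the same $R$ and $\mathbf J$, and use the Lipschitz bound. This gives
$$
|\Psi(A',B)-\Psi(A,B)|\le C(AB)^{-\eta}\qquad\text{for }B\le2A,\quad A\le A'\le2A .
\tag{5.1}
$$
By the symmetry $U\leftrightarrow V$, the same bound holds with the two arguments exchanged.

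When $A$ and $B$ are within a factor of two, both bounds apply. The choice of rounding then changes $\Psi$ by at most $CB^{-2\eta}$, and
$$
|\Psi(B',B')-\Psi(B,B)|\le CB^{-2\eta}\qquad(B\le B'\le2B).
$$
These errors are summable over dyadic scales, so $\Psi(B,B)$ has a limit $\mathcal W_g(\mathbf l,\mathbf l')$. Summing (5.1), or its mirror image, over dyadic scales gives
$$
|\Psi(A,B)-\mathcal W_g(\mathbf l,\mathbf l')|\le C\min(A,B)^{-2\eta}.
\tag{5.2}
$$

Two polygons whose sides differ by at most $1/B$ have a common lattice approximation with $A=B$. Hence $\mathcal W_g$ is locally Hölder continuous. Replacing $(A,B)$ by $(sA,B/s)$ in (5.2) proves $\mathcal W_g(s\mathbf l,\mathbf l'/s)=\mathcal W_g(\mathbf l,\mathbf l')$. In particular, the value $F_g$ on a rectangle depends only on its area, and $F_g(0)=1$.

For (2.3), take $A=B=\sqrt{4gN}$. For (2.4) with $I\ge J$, take $B=J$ and $A=4gN/J$. In both cases, (4.1) also bounds the fluctuation of $w$ about its mean. The first inequality in (3.1), with $G=|w-\mathcal W_g|$, transfers the estimates to the Wilson action. This proves Result A, with $\epsilon=\eta/2$.

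**The winding sector.** Since $\int\chi_\lambda(W)\,dV=|\chi_\lambda(U)|^2/d_\lambda$, the distribution of $U$ is
$$
\sum_\lambda p_f(\lambda)\,|\chi_\lambda(U)|^2\,dU .
$$
We use the standard fermion description [8]. The character $\chi_\lambda$ is the state with occupied levels $h=\lambda+\delta$, and $\mathrm{tr}\,U^L=\sum_hc^\dagger_{h+L}c_h$.

By Wick's theorem, a product of traces in this state is a sum over decompositions into cycles of zero total winding. In terms of the occupation numbers $n_h\in\{0,1\}$, and for $L\ne0$,
$$
|\mathrm{tr}\,U^L|^2\ \mapsto\ \sum_hn_h(1-n_{h+L}),
$$
$$
(\mathrm{tr}\,U^L)^2\,\mathrm{tr}\,U^{-2L}\ \mapsto\ \sum_hn_h(1-n_{h-2L})(1-2n_{h-L}).
$$
Under the hypothesis of (2.7), only full cycles occur, and each visits $\ell$ distinct levels. Each gives a sum over $h$ of a product of factors $n$ and $1-n$ at these levels. At least one factor is $n$, so the sum is at most $N$.

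For the heat kernel, $p_{K_t}\propto\prod_ie^{-(h_i/N)^2/4g}$. The $n_h$ are therefore independent Bernoulli variables with means $n(h/N)$, conditioned on $\sum n_h=N$. By the local limit theorem, this condition has probability at least $cN^{-1/2}$.

Before conditioning, each of our sums has variance $O(N)$, since each $n_h$ enters at most $\ell$ terms. By Chebyshev's inequality, the sum divided by $N$ converges in probability to the corresponding integral, even after conditioning. The second inequality in (3.1) gives the same conclusion for $p_f$. Bounded convergence proves (2.6).

If all $L_j=o(N)$, the $\ell$ levels have the same limiting occupation $n(u)$. The sum over cycles is then the Wick expansion of the $\ell$-th cumulant of $c^\dagger c$ for a single level. That cumulant is $(z\partial_z)^{\ell-1}n(u)$, which proves (2.7) and Result B.

**The scaling function.** We now prove Result C. That level statistics constrain the spreading of wave packets is familiar from critical random matrix ensembles [18]. Here we need two exact inequalities of this kind.

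Work in an eigenbasis of $U$, with eigenangles $\theta_i$, so that
$$
Nw(I\times J)=\sum_{i,j}e^{iI(\theta_i-\theta_j)}\,|(V^J)_{ij}|^2 .
\tag{5.3}
$$
By symmetry, its mean is real and does not depend on the signs of $I$ and $J$. For $0<r<1$, introduce the positive matrix
$$
\mathsf P=\sum_{J\in\mathbb Z}r^{|J|/2}e^{-iJ\alpha}V^J .
$$
Its principal $2\times2$ minors satisfy
$$
\int\frac{d\alpha}{2\pi}\big(\mathsf P_{ii}\mathsf P_{jj}-|\mathsf P_{ij}|^2\big)
=\sum_Jr^{|J|}\Big[(V^J)_{ii}\overline{(V^J)_{jj}}-|(V^J)_{ij}|^2\Big]\ge0 .
\tag{5.4}
$$

For $J>0$, expand $\mathrm{tr}(VD)^J=\sum_{\mathbf k}t_{\mathbf k}\prod_iD_i^{k_i}$. The $i$-th diagonal element of $(VD)^J$ is the same sum with the extra weight $k_i/J$. Averaging over $D$ therefore turns the first term in the bracket into
$$
\sum_{\mathbf k}\frac{k_ik_j}{J^2}\,|t_{\mathbf k}|^2\ge0 .
$$
The same positivity holds for $J<0$.

Let $\Sigma=\sum_Ir^{|I|}$. Multiply (5.4) by $\Sigma^{-1}\sum_Ir^{|I|}e^{iI(\theta_i-\theta_j)}$, which lies in $[0,1]$. Sum over $i,j$ and average. By the positivity just shown, we may replace this factor by $1$ in the first term for $J\ne0$. Using also $G_2\le N$, we obtain
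$$
\frac1{\Sigma^2}\sum_{I,J}r^{|I|+|J|}\langle w(I\times J)\rangle
\le\frac N{\Sigma^2}+\frac1\Sigma+\frac1\Sigma\sum_{J\ne0}r^{|J|}\frac{G_2(J)}N .
$$
Put $r=e^{-a/s}$ and let $N\to\infty$. Results A and B give
$$
\int_0^\infty\!\!\int_0^\infty e^{-x-y}F_g(s^2xy)\,dx\,dy\le\sigma_2+\frac1{16gs^2}.
\tag{5.5}
$$
Letting $s\to\infty$ proves $\liminf F_g\le\sigma_2$.

The second inequality says that the mean of (5.4) over $D$ is at most $1$. This is a unitary form of Minami's estimate [19], and we include its proof.

We have $\mathsf P=\mathrm{Re}[(1+\zeta V)(1-\zeta V)^{-1}]$ with $\zeta=\sqrt r\,e^{-i\alpha}$. By the Schur complement formula, the restriction of $(1-\zeta VD)^{-1}$ to two sites $i\ne j$ is $(1-AD_2)^{-1}$. Here $D_2=\mathrm{diag}(D_i,D_j)$, and $A$ is a strict contraction that does not depend on $D_2$.

The minor equals $\Delta/|\det(1-AD_2)|^2$, with $\Delta=\det(1-AA^\dagger)$. Two successive Poisson integrals give its mean as
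$$
\frac\Delta{\sqrt{(\Delta+|A_{12}|^2+|A_{21}|^2)^2-4|A_{12}A_{21}|^2}}\le1 .
\tag{5.6}
$$

Let $\psi_k$ be the eigenvectors of $V$, with eigenangles $\alpha_k$. Put $\mathsf x_{kl}=\psi_k(i)\psi_l(j)$ and $\mathsf y_{kl}=\psi_k(j)\psi_l(i)$. By the Cauchy–Binet formula, (5.4) equals
$$
\frac12\sum_{k,l}h_0(\alpha_k-\alpha_l)\,|\mathsf x_{kl}-\mathsf y_{kl}|^2,\qquad h_0(\alpha)=\sum_Jr^{|J|}e^{iJ\alpha}.
$$
Let $h$ be an even function with $0\le h\le h_0$ and Fourier coefficients $\hat h(J)$. Since $\mathrm{Re}\,\mathsf x\bar{\mathsf y}\ge-\frac14|\mathsf x-\mathsf y|^2$, the bound (5.6) implies, given $U$,
$$
\mathbb E\sum_J\hat h(J)\,|(V^J)_{ij}|^2
=\mathbb E\sum_{k,l}h(\alpha_k-\alpha_l)\,\mathrm{Re}\,\mathsf x_{kl}\bar{\mathsf y}_{kl}\ \ge\ -\frac12 .
\tag{5.7}
$$
For $i=j$ the left side is nonnegative, so (5.7) holds there too.

Take $r=e^{-a}$ and $\hat h(J)=\frac12(1-a|J|)e^{-a|J|}$. This choice is admissible, because both functions $(1\pm|y|)e^{-|y|}$ are positive definite. Multiply (5.7) by the nonnegative function
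$$
\sum_I(1-2a|I|)\,e^{-2a|I|}\,e^{iI(\theta_i-\theta_j)}
$$
and sum over $i,j$. The right side has mean $-\frac12N^2+O(N/a)$. Multiplying by $a^2/N$ and using (5.3), we obtain in the limit
$$
\int_0^\infty\!\!\int_0^\infty(1-x)(1-y)\,e^{-x-y}F_g(xy/2)\,dx\,dy\ \ge\ -\frac1{8g}.
\tag{5.8}
$$
For the planar function $e^{-S}$, the left side is
$$
2\int_0^\infty\frac{x(1-x)e^{-x}}{(x+2)^2}\,dx=22\,e^2E_1(2)-8<-\frac1{20},
$$
by the tabulated value $e^2E_1(2)=0.3613\ldots$ of the exponential integral. The planar law therefore violates (5.8) for $g\ge5/2$. This completes the proof of Result C.

## 6 Conclusion and discussion

We have shown that the two-dimensional EK model has a limit at every fixed $\beta/N$. The Wilson loops of all axis-parallel polygons converge and become deterministic. The Wilson and heat kernel actions give the same limit. For rectangles the limit depends only on the area, so the shape dependence visible at finite $N$ in Ref. [4] disappears once both sides are long in lattice units.

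The winding sector behaves differently from the proposal of Ref. [4]. At fixed $l=aL$ we have $L/N\to0$, and hence
$$
G_2(L)=\sigma_2N+o(N),\qquad\big\langle(\mathrm{tr}\,U^L)^2\,\mathrm{tr}\,U^{-2L}\big\rangle=\sigma_3N+o(N).
$$
Thus $\beta^{-0.65}G_2$ diverges, while $\beta^{-1}G_2$ has a limit that is independent of $l$. With this normalization, the three-point function is $O(N^{-1/2})$. No common wave function renormalization keeps both functions finite and nonzero. The dependence on $L$ survives on the larger scale $L\sim N$, where it is given by (2.6).

This suggests an origin for the fitted exponent, although the following is only an interpretation of the data. If the right side of (2.6) resembles $v^b$ over the sampled range, then $G_2\propto N^{1-b/2}l^b$ there. The slopes $b=0.80$ and $0.72$ reported in Ref. [4] give the exponents $0.60$ and $0.64$, close to the fitted $0.65$.

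Three questions remain open. First, we have no closed formula for $F_g$. Second, our proof that $F_g\ne e^{-S}$ requires $g\ge5/2$. At the simulated values $g=1/32$ and $1.5/32$, we have proved existence, non-constancy and the winding correlators, but the departure from the area law still rests on the numerical evidence. Third, we have not determined the connected correlators of non-winding loops.

## References

[1] E. Brézin and V. Kazakov, Phys. Lett. B236 (1990) 144; M. Douglas and S. Shenker, Nucl. Phys. B335 (1990) 635; D. Gross and A. Migdal, Phys. Rev. Lett. 64 (1990) 127.

[2] N. Ishibashi, H. Kawai, Y. Kitazawa and A. Tsuchiya, Nucl. Phys. B498 (1997) 467.

[3] T. Eguchi and H. Kawai, Phys. Rev. Lett. 48 (1982) 1063.

[4] T. Nakajima and J. Nishimura, hep-th/9802082.

[5] D. Gross and E. Witten, Phys. Rev. D21 (1980) 446.

[6] W. Bietenholz, F. Hofheinz and J. Nishimura, JHEP 0209 (2002) 009.

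[7] L. Griguolo, D. Seminara and R. J. Szabo, hep-th/0408055; hep-th/0411277.

[8] J. Minahan and A. Polychronakos, Phys. Lett. B312 (1993) 155; M. Douglas, hep-th/9303159; S. Panzeri, hep-th/9307173.

[9] M. Moshe, H. Neuberger and B. Shapiro, Phys. Rev. Lett. 73 (1994) 1497.

[10] A. Dahlqvist and T. Lemoine, arXiv:2201.05882; arXiv:2201.05886; see also A. Dahlqvist, arXiv:2603.11374.

[11] T. Lévy, arXiv:2603.08509.

[12] F. Dyson, J. Math. Phys. 3 (1962) 1191; D. Hobson and W. Werner, Bull. London Math. Soc. 28 (1996) 643.

[13] P. Bourgade and H.-T. Yau, Commun. Math. Phys. 350 (2017) 231.

[14] I. Frenkel, Invent. Math. 77 (1984) 301.

[15] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Chapter 5.

[16] H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, 1974), Chapter V.

[17] E. Rio, *Asymptotic Theory of Weakly Dependent Random Processes* (Springer, 2017), Chapter 5.

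[18] J. Chalker, V. Kravtsov and I. Lerner, JETP Lett. 64 (1996) 386.

[19] N. Minami, Commun. Math. Phys. 177 (1996) 709; for unitary matrices see M. Stoiciu, math-ph/0412025.
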